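# A short proof of the slow-coloring bounds for sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutowski, Krawczyk, Maziarz, West, Zając and Zhu proved that the sum-color cost of a graph with $n$ vertices and $m$ edges is at most $(8n+3m)/5$ if the graph is 4-colorable, and at most $7n/3$ if it is outerplanar. We derive both bounds from one inequality that holds for all graphs. Its proof is a single double count with no case analysis. The inequality gives the bound $((k+2)n+m)/3$ for $k$-colorable graphs, and so it also lowers the bound for planar graphs from $3.4n$ to $3n$.

## 1. Introduction

All graphs are finite and simple. Throughout, $G$ has $n$ vertices and $m$ edges, $d(v)$ is the degree of $v$, and $N[X]$ consists of the vertices of $X$ and all their neighbors.

The *slow-coloring game* was introduced by Mahoney, Puleo and West [5]. In each round, Lister marks a nonempty set $M$ of remaining vertices and scores $|M|$. Painter then colors, or equivalently deletes, an independent subset of $M$. We may take this subset to be nonempty, since otherwise Lister can repeat the move. The game ends when no vertices remain.

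Lister maximizes the total score and Painter minimizes it. The value of the game is the *sum-color cost* $\mathring{s}(G)$. Thus $\mathring{s}(G)=0$ when $n=0$, and otherwise

$$
\mathring{s}(G)=\max_{\varnothing\ne M\subseteq V(G)}\Bigl(|M|+\min_X \mathring{s}(G-X)\Bigr), \tag{1}
$$

where $X$ ranges over the nonempty independent subsets of $M$. Call $M$ *optimal* if it attains the maximum.

### Previous results

Mahoney, Puleo and West [5] proved $\mathring{s}(G)\le\chi(G)n$ for every graph and $\mathring{s}(G)\le 3n/2$ for forests. The principal result of Gutowski, Krawczyk, Maziarz, West, Zając and Zhu is the following.

**Theorem A** ([4, Theorem 1.4]).

*(a) If $G$ is 4-colorable, then $\mathring{s}(G)\le(8n+3m)/5$. In particular, $\mathring{s}(G)\le 3.4n$ if $G$ is planar.*

*(b) If $G$ is outerplanar, then $\mathring{s}(G)\le 7n/3$.*

The proof occupies Sections 3–5 of [4] and uses a different potential function for each part. It splits the marked set into tree-components and cycle-components and builds a coloring adapted to that structure. It then assigns extra colors along paths and cycles of low-degree vertices, and checks cases according to degree and parity.

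The same paper proves a decomposition inequality [4, Theorem 1.1]. Combined with the forest bound, this gives bounds for $k$-degenerate and acyclically $k$-colorable graphs [4, Corollary 1.3].

Other work on the game treats trees [7], powers of paths [3], and lower bounds for highly connected graphs [6]. I know of no other proof of Theorem A and of no earlier improvement of it.

### What is new

Fix a partition of $V(G)$ into independent sets, called *classes*. Let $\sigma(v)$ be the number of classes that contain a neighbor of $v$. This is the saturation degree of Brélaz [2].

**Theorem 1.** *For every graph $G$ and every partition of $V(G)$ into independent sets,*

$$
3\,\mathring{s}(G)\le 3n+m+\sum_{v\in V(G)}\sigma(v).
$$

*In particular, if $G$ is $k$-colorable, then*

$$
\mathring{s}(G)\le\frac{(k+2)n+m}{3}. \tag{2}
$$

Section 2 proves Theorem 1 using only the recurrence (1). Section 3 deduces Theorem A and the following bounds.

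| Class | Bound in [4] | Bound here |
|---|---|---|
| 4-colorable | $(8n+3m)/5$ | $\min\{n+m,\ 2n+m/3\}$, which is never larger |
| outerplanar | $7n/3$ | $7n/3$, for every 3-colorable graph with $m\le 2n$ |
| planar | $3.4n$, or $3n$ if the dual is Hamiltonian | $3n$ |
| $k$-degenerate | $(3k+4)n/4$ for even $k$, $(3k+3)n/4$ for odd $k$ | $(2k+3)n/3$ |
| acyclically 5-colorable | $3.9857n$ | $11n/3$ |

In addition, the planar bound $3.4n$ no longer depends on the Four Color Theorem.

**Sources of ideas.** Using a potential and averaging its decrease over color classes is the approach of [4]. The argument for Lemma 2 below appears for a single vertex inside a proof in [5, Section 3]. Choosing a set that pays only for its own closed neighborhood parallels the greedy proof of the Caro–Wei bound and its weighted version [8]. The new steps are to apply this greedy rule to whole classes and to put the saturation degree into the potential.

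## 2. Proof of Theorem 1

Painter need not answer the whole marked set at once. It is enough to choose $X$ and pay for the marked vertices in $N[X]$, because the other marked vertices can be treated as Lister's next move.

**Lemma 2.** *If $M$ is optimal for $G$ and $X\subseteq M$ is nonempty and independent, then*

$$
\mathring{s}(G)\le \mathring{s}(G-X)+|M\cap N[X]|.
$$

*Proof.* Let $M'=M\setminus N[X]$. By (1) applied to $G-X$, there is an independent set $Y\subseteq M'$ with

$$
|M'|+\mathring{s}(G-X-Y)\le\mathring{s}(G-X).
$$

(If $M'$ is empty, take $Y=\varnothing$.) No edge joins $X$ to $Y$, so $X\cup Y$ is a nonempty independent subset of $M$. Since $M$ is optimal,

$$
\mathring{s}(G)\le |M|+\mathring{s}(G-X-Y)\le |M|-|M'|+\mathring{s}(G-X). \qquad\blacksquare
$$

*Proof of Theorem 1.* Write $\Psi(G)=3n+m+\sum_v\sigma(v)$. For an induced subgraph, compute $\Psi$ within that subgraph, using the inherited partition. We prove $3\,\mathring{s}(G)\le\Psi(G)$ by induction on $n$. The case $n=0$ is trivial.

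Let $M$ be optimal. Let $V_1,\dots,V_t$ be the classes that meet $M$, and put $X_i=M\cap V_i$. For $v\in M$, define:

- $r(v)$, the number of indices $i$ such that $v$ has a neighbor in $X_i$;
- $q(v)$, the number of those indices for which $v$ has exactly one neighbor in the whole class $V_i$.

Then $\sigma(v)\ge r(v)$ and $d(v)\ge q(v)+2\bigl(r(v)-q(v)\bigr)$. Hence

$$
d(v)+\sigma(v)+q(v)\ge 3r(v). \tag{3}
$$

Consider the effect on $\Psi$ of deleting $X_i$ from $G$. Each $v\in X_i$ accounts for a decrease of $3+d(v)+\sigma(v)$. No edge is counted twice here, because $X_i$ is independent. For a surviving vertex $v$, the value $\sigma(v)$ does not increase, and it drops by one if $v$ loses its only neighbor in $V_i$.

Each $v\in M$ is deleted for exactly one index $i$, and it loses its only neighbor in $V_i$ for $q(v)$ other indices. Summing over $i$ and using (3) gives

$$
\begin{aligned}
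\sum_{i=1}^t\bigl(\Psi(G)-\Psi(G-X_i)\bigr)
&\ge\sum_{v\in M}\bigl(3+d(v)+\sigma(v)+q(v)\bigr)\\
&\ge 3\sum_{v\in M}\bigl(1+r(v)\bigr)\\
&=3\sum_{i=1}^t|M\cap N[X_i]|.
\end{aligned}
$$

The last equality holds because each $v\in M$ lies in $N[X_i]$ for exactly $1+r(v)$ indices. So some index $i$ satisfies

$$
\Psi(G)-\Psi(G-X_i)\ge 3\,|M\cap N[X_i]|. \tag{4}
$$

By Lemma 2, the induction hypothesis and (4),

$$
3\,\mathring{s}(G)\le\Psi(G-X_i)+3\,|M\cap N[X_i]|\le\Psi(G).
$$

Finally, with at most $k$ classes we have $\sigma(v)\le k-1$ for every $v$, which gives (2). $\blacksquare$

**Remark.** The derivation of (4) does not use the optimality of $M$, so it gives an explicit strategy. Given any marked set $M$, Painter finds a set $X_i$ satisfying (4), deletes it, and unmarks its neighbors. Painter repeats this in the remaining graph until nothing is marked. The deleted vertices form an independent set, and $\Psi$ drops by at least $3|M|$ during the round. Once the partition is given, this takes polynomial time.

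## 3. Consequences

*Proof of Theorem A.* (a) Use a partition into at most four classes. Then

$$
\sigma(v)\le\min\{d(v),3\}\le\tfrac25\,d(v)+\tfrac35\cdot 3 .
$$

Hence $\sum_v\sigma(v)\le(4m+9n)/5$, and Theorem 1 gives

$$
\mathring{s}(G)\le\frac13\Bigl(3n+m+\frac{4m+9n}{5}\Bigr)=\frac{8n+3m}{5}.
$$

A planar graph has $m\le 3n$ and is 5-colorable by the elementary Five Color Theorem. So (2) gives $\mathring{s}(G)\le 10n/3\le 3.4n$.

(b) An outerplanar graph is 3-colorable and has $m\le 2n$. So (2) gives $\mathring{s}(G)\le(5n+2n)/3=7n/3$. $\blacksquare$

A graph is *$k$-degenerate* if every nonempty subgraph has a vertex of degree at most $k$. It is *acyclically $k$-colorable* if it has a proper $k$-coloring in which any two color classes induce a forest.

**Corollary 3.**

1. *If $G$ is 4-colorable, then $\mathring{s}(G)\le\min\{n+m,\ 2n+m/3\}\le(8n+3m)/5$.*
2. *If $G$ is planar, then $\mathring{s}(G)\le 3n$, and $\mathring{s}(G)\le 3n-2$ when $n\ge3$.*
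3. *If $G$ is $k$-degenerate, then $\mathring{s}(G)\le(2k+3)n/3$.*
4. *If $G$ is acyclically $k$-colorable, then $\mathring{s}(G)\le(2k+1)n/3$.*

*Proof.*

1. Apply Theorem 1 once with $\sigma(v)\le d(v)$ and once with $\sigma(v)\le3$. The second inequality holds because $\frac25(n+m)+\frac35(2n+m/3)=(8n+3m)/5$.
2. Every planar graph is 4-colorable [1]. Apply (2) with $m\le 3n$, or with $m\le 3n-6$ when $n\ge 3$.
3. Repeatedly removing a vertex of degree at most $k$ shows that $G$ is $(k+1)$-colorable and that $m\le kn$. Apply (2).
4. Two color classes $V_i,V_j$ span at most $|V_i|+|V_j|$ edges. Summing over all pairs gives $m\le(k-1)n$. Apply (2). $\blacksquare$

Corollary 3 matches or improves every bound in [4, Corollary 1.3], except for 1-degenerate and acyclically 2-colorable graphs. Those two cases restate the forest bound $3n/2$ of [5].

The first inequality of Theorem 1 is an equality for every disjoint union of complete graphs, since $\mathring{s}(K_j)=\binom{j+1}{2}$. Disjoint copies of $K_3$ and of $K_4$ have cost $2n$ and $5n/2$, respectively. These values are conjectured to be extremal for outerplanar and planar graphs (see [5]), and we do not settle those conjectures.

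## 4. The decomposition inequality

Nothing above uses the other general theorem of [4]. We include it so that both theorems in the introduction of [4] are proved here. The strategy is the one in [4], whose proof is already short. Our only simplification is to leave the weights free, so that the second bound needs no separate calculation.

**Theorem B** ([4, Theorem 1.1]). *Let $U_1,\dots,U_t$ partition $V(G)$, and suppose $\mathring{s}(G[U_i])\le c_i|U_i|$ for positive constants $c_i$. Then*

$$
\mathring{s}(G)\le\Bigl(\sum_i\sqrt{c_i|U_i|}\Bigr)^2
\qquad\text{and}\qquad
\mathring{s}(G)\le\Bigl(\sum_i c_i\Bigr)n .
$$

*Proof.* Fix positive weights $w_i$ with sum 1, and put $F(G)=\sum_i\mathring{s}(G[U_i])/w_i$. We show $\mathring{s}(G)\le F(G)$ by induction on $n$, allowing empty parts. The case $n=0$ is trivial.

Let $M$ be optimal, and choose $i$ with $|M\cap U_i|\ge w_i|M|$. By (1), deleting some nonempty independent set $X\subseteq M\cap U_i$ lowers $\mathring{s}(G[U_i])$ by at least $|M\cap U_i|$. It therefore lowers $F$ by at least $|M|$, and so

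$$
\mathring{s}(G)\le|M|+\mathring{s}(G-X)\le |M|+F(G-X)\le F(G).
$$

Now discard any empty parts. Taking $w_i$ proportional to $\sqrt{c_i|U_i|}$ gives the first bound, and taking $w_i$ proportional to $c_i$ gives the second. $\blacksquare$

## References

[1] K. Appel and W. Haken, *Every Planar Map is Four Colorable*, Contemporary Mathematics 98, American Mathematical Society, 1989.

[2] D. Brélaz, New methods to color the vertices of a graph, *Communications of the ACM* 22 (1979), 251–256.

[3] J. Graves, *The Slow-Coloring Game on Path Power Graphs*, thesis, Auburn University, 2022.

[4] G. Gutowski, T. Krawczyk, K. Maziarz, D. B. West, M. Zając and X. Zhu, The slow-coloring game on sparse graphs: $k$-degenerate, planar, and outerplanar, arXiv:1801.06754.

[5] T. Mahoney, G. J. Puleo and D. B. West, Online paintability: the slow-coloring game, arXiv:1507.06513.

[6] J. M. Morris and G. J. Puleo, Slow coloring of $3k$-connected graphs, arXiv:2304.01368.

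[7] G. J. Puleo and D. B. West, Online sum-paintability: slow-coloring of trees, arXiv:1612.04702.

[8] S. Sakai, M. Togasaki and K. Yamazaki, A note on greedy algorithms for the maximum weighted independent set problem, *Discrete Applied Mathematics* 126 (2003), 313–322.
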